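\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage{booktabs,array,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\MC}{MAXCUT}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\title{Estimating MAX-CUT from a Random Induced Subgraph:\\
A Short Proof of the Quartic Query Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He \cite{He26} recently proved that $O(1/\eps^4)$ non-adaptive adjacency queries suffice to estimate the MAX-CUT value of an $n$-vertex graph to within $\eps n^2$. The estimate is the rescaled optimum of a random induced subgraph on $O(1/\eps^2)$ vertices. Bender and Krauthgamer \cite{BK26} and Bei and Wu \cite{BW26} obtained the same sample size. All three proofs use convex geometry to reduce the quadratic objective to a family of linear ones, and then invoke a contraction theorem for Rademacher processes.

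We prove the same theorem from Jensen's inequality and two second-moment computations. One vertex at a time, we replace the coin that decides whether the vertex is sampled by an additive noise that does not depend on its side of the cut. This cannot decrease the expected optimum, and the new optimum is bounded by expanding a square. For a sample of expected size $s$, the expected normalized error is at most $\sqrt{2/s}$. The argument also covers MAX-CSPs of any fixed arity and alphabet size.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much of a dense graph must one read to know the size of its largest cut? In the \emph{adjacency matrix model}, an algorithm asks whether chosen pairs of vertices of an $n$-vertex graph $G$ are adjacent, and must report $\MC(G)$ up to an additive $\eps n^2$. Goldreich, Goldwasser, and Ron \cite{GGR98} showed that $\widetilde O(1/\eps^7)$ queries are enough, however large $n$ is.

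The most natural algorithm is the \emph{canonical tester}, which reads the subgraph induced by a random vertex set and rescales its optimum. Its analysis was improved in \cite{AFKK03,RV07,MS08} until $O(1/\eps^4)$ vertices sufficed. Reading only some of the sampled pairs then gives $O(1/\eps^6)$ queries \cite{GMRS22}. Three papers posted in November 2026 \cite{He26,BK26,BW26} lowered the sample size to $O(1/\eps^2)$. Table~\ref{tab:proofs} lists these results and the tools behind them.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}ll>{\raggedright\arraybackslash}p{0.58\linewidth}@{}}
\toprule
Work & Sampled vertices & Main tools\\
\midrule
\cite{GGR98} & $\widetilde O(1/\eps^5)$ & Enumeration of seed partitions\\
\cite{AFKK03} & $\widetilde O(1/\eps^4)$ & Cut decomposition, linear programming\\
\cite{RV07} & $O(1/\eps^4)$ & The same, with a sharper cut-norm theorem\\
\cite{MS08} & $O(1/\eps^4)$ & Greedy algorithm, martingales\\
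\addlinespace
\cite{He26} & $O(1/\eps^2)$ & Spectral truncation, the theorem of \cite{RV07}, Hausdorff distance, symmetrization, contraction, Efron--Stein\\
\cite{BK26} & $O(1/\eps^2)$ & Fractional cuts, minimax theorem, symmetrization over a sample-dependent domain, contraction\\
\cite{BW26} & $O(1/\eps^2)$ & Comparison of support functions, symmetrization, vector contraction, Efron--Stein, repeated halving\\
\addlinespace
This paper & $O(1/\eps^2)$ & Jensen's inequality, one vertex at a time\\
\bottomrule
\end{tabular}
\caption{Analyses of vertex sampling for MAX-CUT.}
\label{tab:proofs}
\end{table}

Our contribution is a short, self-contained proof of the main theorem of \cite{He26}.

\begin{theorem}[Informal version of Theorem~\ref{thm:upper}]
The canonical tester estimates $\MC(G)$ to within $\eps n^2$, with probability at least $2/3$, from $O(1/\eps^4)$ non-adaptive queries.
\end{theorem}

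We also recover the underlying sampling theorem in full. For every expected sample size $1\le s\le n$, the normalized error has expectation at most $C_0/\sqrt s$, and our proof gives $C_0=\sqrt2$. The constant in \cite{He26} depends on an unspecified constant from \cite{RV07}. The one in \cite{BK26}, for sampling with replacement, is $48$.

The exponent $4$ is optimal for non-adaptive algorithms \cite{He26,BW26}, and adaptive algorithms need $\Omega(1/\eps^3)$ queries \cite{He26}. These lower bounds are separate results, which we do not revisit.

Our argument is not specific to cuts. It also reproves the MAX-2CSP theorem of \cite{He26} and its extension to higher arity in \cite{BW26}.

\begin{theorem}[Informal version of Theorem~\ref{thm:csp}]
For fixed arity $r$ and alphabet size, the instance induced by $O(1/\eps^2)$ random variables gives the optimum of a MAX-$r$CSP to within $\eps n^r$, with probability at least $2/3$.
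\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:overview} explains the idea and its relation to earlier work. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:upper} contains the whole proof for MAX-CUT. Appendix~\ref{app:csp} treats CSPs.

\section{Proof overview}\label{sec:overview}

Let $Q$ contain each vertex independently with probability $p=s/n$. A cut fixed in advance keeps a $p^2$ fraction of its edges in expectation, with standard deviation $O(s^{3/2})$. So $\MC(G[Q])$ is rarely much below $p^2\MC(G)$. The well-known difficulty is the other direction, because the cut of $G[Q]$ is chosen after $Q$ is seen. We need to show that
\[
 \E[\MC(G[Q])]-p^2\MC(G)=O(s^{3/2}).
\]
Bei and Wu call the left-hand side the \emph{hindsight gain}.

\paragraph{Earlier approaches.}
The three recent proofs regard the two optima as optima of one quadratic function over two convex sets, one fixed and one random. They reduce the comparison to a statement about linear functions on these sets.

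He \cite{He26} splits the adjacency matrix by eigenvalue size. The large eigenvalues are handled by a Hausdorff-distance bound and a Taylor expansion, and the small ones by the cut-norm theorem of Rudelson and Vershynin \cite{RV07}. Bender and Krauthgamer \cite{BK26}, whose proof is the most direct of the three, use the minimax theorem to match each fractional cut of the sample with one of the whole graph. The quality of the match is a supremum over a domain that depends on the sample, and they enlarge this domain so that it can be symmetrized. Bei and Wu \cite{BW26} find a single comparison direction by optimizing an auxiliary polynomial, and reach small $p$ by repeated halving. In each case a contraction theorem \cite{LT91,Mau16} bounds the resulting supremum. The last two papers also treat settings, such as importance sampling, that we do not consider.

\paragraph{Our approach.}
We work with the quadratic objective itself, and only with integral cuts. Let $\xi_i$ indicate that $i\in Q$, and let $\sigma_i=\pm1$ be the side of vertex $i$. Finding the best cut of the sample means maximizing $-x^TAx$ over the vectors with coordinates
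\[
 x_i=\sigma_i\xi_i=p\sigma_i+\sigma_i(\xi_i-p),
\]
where $A$ is the adjacency matrix. This is a scaled cut of $G$ plus noise, but the optimizer controls the sign of the noise. We show that the expected maximum does not decrease if we use instead
\[
 x_i=p\sigma_i+Z_i,\qquad Z_i=\xi_i-\xi_i',
\]
where $\xi'$ is an independent copy of $\xi$. The reason is that \emph{the side of a vertex matters only when the vertex is sampled}. Once all other coins are fixed, the best $\sigma_i$ can therefore be chosen before $\xi_i$ is tossed. Jensen's inequality lets us make the noise symmetric, and a sign chosen in advance has no effect on the distribution of symmetric noise.

Now the noise is the same for every cut. In the expansion of $(p\sigma+Z)^TA(p\sigma+Z)$, the term $Z^TAZ$ does not involve $\sigma$ and has mean zero. The cross term is at most $2p\|AZ\|_1$ in absolute value, which is $O(s^{3/2})$ in expectation. This is the bound we need.

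The ingredients have precedents. Subtracting an independent copy is classical symmetrization. Changing one coordinate at a time under a maximum is how contraction inequalities are proved \cite{LT91,Mau16}. Row-by-row second-moment bounds like ours for $\|AZ\|_1$ appear in \cite{RV07,BK26}. What we have not seen elsewhere is Lemma~\ref{lem:replace}, which applies directly to a nonlinear objective and so makes the reduction to linear functions unnecessary.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The model.}
The input is a simple graph $G$ on $[n]=\{1,\dots,n\}$. Its adjacency matrix $A$ is symmetric with zero diagonal, and a \emph{pair query} reveals one entry. An algorithm is \emph{non-adaptive} if it chooses all its queries before seeing any answer.

\paragraph{MAX-CUT.}
A cut is a vector $\sigma\in\{\pm1\}^n$. The number of edges crossing it is $\frac14\sum_{i,j}A_{ij}(1-\sigma_i\sigma_j)$, and $\MC(G)$ is the largest such number. We write $G[Q]$ for the subgraph induced by $Q$, and $x\circ y$ for the coordinatewise product of two vectors.

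\paragraph{Probability.}
We use only the inequalities of Jensen, Markov, and Chebyshev. A special case of the first is $\E|Y|\le\sqrt{\E[Y^2]}$.

\section{The quartic non-adaptive upper bound}\label{sec:upper}

The two theorems below are Theorems~4.1 and~4.2 of \cite{He26}, the second with an explicit constant.

\begin{theorem}[Query upper bound]\label{thm:upper}
Let $n\ge2$ and $0<\eps\le1$. On every $n$-vertex graph $G$, Algorithm~1 outputs a number within $\eps n^2$ of $\MC(G)$ with probability at least $2/3$. It is non-adaptive, makes $O(1/\eps^4)$ pair queries in the worst case, and runs in time $2^{O(1/\eps^2)}$ in the RAM model.
\end{theorem}

\begin{center}
\begin{minipage}{0.94\linewidth}
\hrule\smallskip
\textbf{Algorithm 1} The canonical tester, as in \cite{He26}, with $s=\lceil25/\eps^2\rceil$.
\begin{itemize}[leftmargin=1.5em,itemsep=1pt,topsep=4pt]
\item If $n\le s$, read all of $G$ and output $\MC(G)$.
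\item Otherwise, form $Q$ by keeping each vertex independently with probability $s/n$. Output $0$ if $|Q|>2s$. If $|Q|\le2s$, read $G[Q]$ and output $(n/s)^2\MC(G[Q])$.
\end{itemize}
\smallskip\hrule
\end{minipage}
\end{center}

\begin{theorem}[Sampling error]\label{thm:sampling}
Let $1\le s\le n$ be real, and let $Q$ contain each vertex independently with probability $s/n$. Then
\[
 \E\left|\frac{\MC(G[Q])}{s^2}-\frac{\MC(G)}{n^2}\right|\le\sqrt{\frac2s}.
\]
\end{theorem}

Throughout, $p=s/n$, and $\xi_1,\dots,\xi_n,\xi_1',\dots,\xi_n'$ are independent Bernoulli$(p)$ variables. Put $Q=\{i:\xi_i=1\}$ and $Z=\xi-\xi'$. The coordinates of $Z$ are independent and symmetric about zero, and $\E[Z_i^2]=2p(1-p)\le2p$.

\subsection{Replacing the sample by additive noise}

\begin{lemma}[Replacement]\label{lem:replace}
If $f:\R^n\to\R$ is convex in each coordinate separately, then
\[
 \E\max_{\sigma\in\{\pm1\}^n}f(\sigma\circ\xi)
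 \;\le\;\E\max_{\sigma\in\{\pm1\}^n}f(p\sigma+Z).
\]
\end{lemma}

\begin{proof}
Consider first a single coordinate $t$ and a fixed convex function $h:\R\to\R$. Choose $b\in\{\pm1\}$ with $h(b)\ge h(-b)$. Then
\begin{equation}\label{eq:one}
\begin{aligned}
 \E\max_{a=\pm1}h(a\xi_t)=\E\,h(b\xi_t)
 &\le\E\,h(pb+bZ_t)\\
 &=\E\,h(pb+Z_t)\le\E\max_{a=\pm1}h(pa+Z_t).
\end{aligned}
\end{equation}
The first step holds because $b$ is a best sign when $\xi_t=1$ and the two signs tie when $\xi_t=0$. The second is Jensen's inequality, since $\E[p+Z_t\mid\xi_t]=\xi_t$. The third holds because $b$ is fixed and $Z_t$ is symmetric.

Now replace the coordinates in order. For $0\le t\le n$, let
\[
 H_t=\max_\sigma f(p\sigma_1+Z_1,\dots,p\sigma_t+Z_t,\;
                   \sigma_{t+1}\xi_{t+1},\dots,\sigma_n\xi_n).
\]
Fix $t\ge1$, condition on $(\xi_i,\xi_i')$ for all $i\ne t$, and define
\[
 h(u)=\max_{(\sigma_i)_{i\ne t}}
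 f(p\sigma_1+Z_1,\dots,p\sigma_{t-1}+Z_{t-1},\;u,\;
   \sigma_{t+1}\xi_{t+1},\dots,\sigma_n\xi_n).
\]
This function does not depend on $(\xi_t,\xi_t')$, and it is convex because it is a maximum of convex functions. Since $H_{t-1}=\max_ah(a\xi_t)$ and $H_t=\max_ah(pa+Z_t)$, applying \eqref{eq:one} and averaging over the conditioning gives $\E[H_{t-1}]\le\E[H_t]$. Hence $\E[H_0]\le\E[H_n]$, which is the claim.
\end{proof}

\subsection{The bias of the sampled optimum}

\begin{lemma}\label{lem:bias}
$\E[\MC(G[Q])]\le p^2\MC(G)+\sqrt{s^3/2}$.
\end{lemma}

\begin{proof}
Let $f(x)=-x^TAx$, so that
\begin{equation}\label{eq:cut}
\begin{aligned}
 4\MC(G)&=\one^TA\one+\max_\sigma f(\sigma),\\
 4\MC(G[Q])&=\xi^TA\xi+\max_\sigma f(\sigma\circ\xi).
\end{aligned}
\end{equation}
As $A$ has zero diagonal, $f$ is affine in each coordinate, and Lemma~\ref{lem:replace} applies to it. For every cut $\sigma$,
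\begin{equation}\label{eq:expand}
 f(p\sigma+Z)=p^2f(\sigma)-2p\,\sigma^TAZ-Z^TAZ
 \le p^2f(\sigma)+2p\sum_i|(AZ)_i|-Z^TAZ.
\end{equation}
Independence and the zero diagonal give
\[
 \E[\xi^TA\xi]=p^2\,\one^TA\one,\qquad
 \E[Z^TAZ]=0,\qquad
 \E[(AZ)_i^2]=\sum_jA_{ij}^2\,\E[Z_j^2]\le2s.
\]
In particular, $\E|(AZ)_i|\le\sqrt{2s}$. Combining \eqref{eq:cut}, Lemma~\ref{lem:replace}, and \eqref{eq:expand}, we get
\begin{align*}
 4\,\E[\MC(G[Q])]
 &\le p^2\,\one^TA\one+p^2\max_\sigma f(\sigma)+2pn\sqrt{2s}\\
 &=4p^2\MC(G)+4\sqrt{s^3/2}.\qedhere
\end{align*}
\end{proof}

\subsection{The error of the estimate}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Let $C$ be the set of edges crossing a fixed maximum cut of $G$, and let $X=\sum_{\{i,j\}\in C}\xi_i\xi_j$. Then $X\le\MC(G[Q])$ always, and $\E[X]=p^2\MC(G)$. By the triangle inequality,
\begin{equation}\label{eq:split}
 \E\bigl|\MC(G[Q])-p^2\MC(G)\bigr|
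 \le\E[\MC(G[Q])-X]+\sqrt{\Var X}.
\end{equation}
The first term is at most $\sqrt{s^3/2}$ by Lemma~\ref{lem:bias}.

The edges in $C$ form a bipartite graph, so there are at most $n^2/4$ of them and each meets at most $n$ others. Each summand of $X$ has variance at most $p^2$. Two distinct summands have covariance at most $p^3$ if their edges meet, and zero otherwise. Thus
\[
 \Var X\le\frac{n^2}{4}(p^2+np^3)=\frac{s^2+s^3}{4}\le\frac{s^3}{2}.
\]
So \eqref{eq:split} is at most $\sqrt{2s^3}$. Dividing by $s^2=p^2n^2$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The output is exact if $n\le s$. Otherwise $|Q|$ has mean $s$ and variance at most $s$, so $\Pr(|Q|>2s)\le1/s\le1/25$ by Chebyshev's inequality. By Theorem~\ref{thm:sampling} and Markov's inequality, $(n/s)^2\MC(G[Q])$ misses $\MC(G)$ by more than $\eps n^2$ with probability at most $\sqrt2/5$. The algorithm therefore fails with probability at most $1/25+\sqrt2/5<1/3$.

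It queries at most $\binom{2s}{2}=O(1/\eps^4)$ pairs, all chosen in advance. As in \cite{He26}, we generate $Q$ by drawing the geometric gaps between its elements, stopping if $2s+1$ elements appear. This takes $O(s)$ draws, and trying every cut takes $O(4^ss^2)=2^{O(1/\eps^2)}$ steps.
\end{proof}

\begin{thebibliography}{GMRS22}

\bibitem[AFKK03]{AFKK03}
N.~Alon, W.~Fernandez de la Vega, R.~Kannan, and M.~Karpinski.
Random sampling and approximation of MAX-CSPs.
\emph{J. Comput. Syst. Sci.} 67(2), 2003.

\bibitem[BK26]{BK26}
I.~Bender and R.~Krauthgamer.
Optimal sample complexity for Max-Cut.
arXiv:2611.03205, 2026.

\bibitem[BW26]{BW26}
X.~Bei and W.~Wu.
The optimizer's windfall: Bounding hindsight gain under random restrictions.
arXiv:2611.03468, 2026.

\bibitem[GGR98]{GGR98}
O.~Goldreich, S.~Goldwasser, and D.~Ron.
Property testing and its connection to learning and approximation.
\emph{J. ACM} 45(4), 1998.

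\bibitem[GMRS22]{GMRS22}
A.~Ghosh, G.~Mishra, R.~Raychaudhury, and S.~Sen.
Tolerant bipartiteness testing in dense graphs.
In \emph{ICALP}, 2022.

\bibitem[He26]{He26}
S.~He.
Testing MAX-CUT in the adjacency matrix model: Tight non-adaptive bounds and a cubic adaptive lower bound.
arXiv:2611.00682, 2026.

\bibitem[LT91]{LT91}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[Mau16]{Mau16}
A.~Maurer.
A vector-contraction inequality for Rademacher complexities.
In \emph{ALT}, 2016. arXiv:1605.00251.

\bibitem[MS08]{MS08}
C.~Mathieu and W.~Schudy.
Yet another algorithm for dense max cut: Go greedy.
In \emph{SODA}, 2008.

\bibitem[RV07]{RV07}
M.~Rudelson and R.~Vershynin.
Sampling from large matrices: An approach through geometric functional analysis.
\emph{J. ACM} 54(4), 2007.

\end{thebibliography}

\appendix
\section{The MAX-CSP upper bound}\label{app:csp}

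An instance $F$ of arity $r$ over the alphabet $[k]$ has a payoff table $g_S:[k]^S\to[0,1]$ for each $r$-element set $S\subseteq[n]$. A query reveals one table. Define
\[
 \OPT(F[Q])=\max_{\sigma\in[k]^n}\sum_{S\subseteq Q}g_S(\sigma_S),
 \qquad \OPT(F)=\OPT(F[[n]]).
\]

\begin{theorem}\label{thm:csp}
Let $1\le s\le n$, and let $Q$ contain each variable independently with probability $p=s/n$. Then
\[
 \E\left|\frac{\OPT(F[Q])}{s^r}-\frac{\OPT(F)}{n^r}\right|
 \le\frac{5k^{r/2}}{\sqrt s}.
\]
Consequently, for fixed $r$ and $k$ and any $0<\eps\le1$, one can estimate $\OPT(F)$ to within $\eps n^r$ with probability at least $2/3$, using $O(1/\eps^{2r})$ non-adaptive queries and time $2^{O(1/\eps^2)}$.
\end{theorem}

In the MAX-2CSP problem of \cite{He26}, each pair of Boolean variables carries at most $16$ constraints. To recover Theorems~A.1 and~A.2 of that paper, take $r=k=2$, let $16g_S$ count the satisfied constraints on $S$, and replace $\eps$ by $\eps/16$.

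\begin{proof}
We follow the three steps of Section~\ref{sec:upper}.

\emph{Replacement.}
Let $\be_1,\dots,\be_k$ be the standard basis of $\R^k$. For $x_1,\dots,x_n\in\R^k$, put
\[
 f(x_1,\dots,x_n)=\sum_S\sum_{a\in[k]^S}g_S(a)\prod_{i\in S}x_{i,a_i}.
\]
This is affine in each $x_i$, and $\OPT(F[Q])=\max_\sigma f\bigl((\xi_i\be_{\sigma_i})_i\bigr)$. As in vector contraction \cite{Mau16}, we give each coordinate of $\R^k$ its own noise. Take new independent Bernoulli$(p)$ variables $\xi_{i,a}$, and let $Z_i\in\R^k$ have coordinates $Z_{i,a}=\xi_{i,a}-p$.

Let $h:\R^k\to\R$ be convex, and let $b\in[k]$ maximize $h(\be_b)$. Since $\E[p\be_b+Z_i\mid\xi_{i,b}]=\xi_{i,b}\be_b$, Jensen's inequality gives
\[
 \E\max_ah(\xi_i\be_a)=\E\,h(\xi_{i,b}\be_b)
 \le\E\,h(p\be_b+Z_i)\le\E\max_ah(p\be_a+Z_i).
\]
Apply this for $i=1,\dots,n$ in turn. As in Lemma~\ref{lem:replace}, we condition on the randomness of the other variables and let $h$ be the maximum over their labels. The result is
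\[
 \E[\OPT(F[Q])]\le\E\max_\sigma f\bigl((p\be_{\sigma_i}+Z_i)_i\bigr).
\]

\emph{Bias.}
Expand the products, and group the terms by the set $T$ of indices that contribute $p\be_{\sigma_i}$:
\[
 f\bigl((p\be_{\sigma_i}+Z_i)_i\bigr)
 =p^r\sum_Sg_S(\sigma_S)+\sum_{|T|<r}p^{|T|}W_T(\sigma_T),
\]
where, for $c\in[k]^T$,
\[
 W_T(c)=\sum_{S\supset T}\ \sum_{a\in[k]^{S\setminus T}}
        g_S(c,a)\prod_{i\in S\setminus T}Z_{i,a_i}.
\]
Let $|T|=t$. The sum $W_T(c)$ involves at most $(nk)^{r-t}$ distinct multilinear monomials in independent mean-zero variables. They are orthogonal, and each has second moment at most $p^{r-t}$. Hence $\E[W_T(c)^2]\le(sk)^{r-t}$, and
\[
 \E\max_c|W_T(c)|\le\Bigl(\sum_{c\in[k]^T}\E[W_T(c)^2]\Bigr)^{1/2}
 \le k^{r/2}s^{(r-t)/2}.
\]
There are at most $n^t/t!$ sets $T$ of size $t$, so
\[
 \E[\OPT(F[Q])]-p^r\OPT(F)
 \le k^{r/2}\sum_{t=0}^{r-1}\frac{s^{(r+t)/2}}{t!}
 \le3k^{r/2}s^{r-1/2}.
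\]

\emph{Error.}
Fix an optimal assignment $\sigma^*$ of $F$, and let $X=\sum_{S\subseteq Q}g_S(\sigma^*_S)$. Then $X\le\OPT(F[Q])$ and $\E[X]=p^r\OPT(F)$. Disjoint sets contribute independent terms to $X$. For $j\ge1$, at most $n^{2r-j}/j!$ ordered pairs $(S,S')$ share exactly $j$ elements, and each contributes a covariance of at most $p^{2r-j}$. Therefore
\[
 \Var X\le\sum_{j=1}^r\frac{s^{2r-j}}{j!}\le2s^{2r-1}.
\]
Splitting the error as in \eqref{eq:split} gives
\[
 \E\bigl|\OPT(F[Q])-p^r\OPT(F)\bigr|
 \le(3k^{r/2}+\sqrt2)\,s^{r-1/2}\le5k^{r/2}s^{r-1/2},
\]
and dividing by $s^r$ proves the first claim.

For the second, run Algorithm~1 on $F$ with $s=\lceil400k^r/\eps^2\rceil$ and scaling factor $(n/s)^r$. By the inequalities of Chebyshev and Markov, it fails with probability at most $1/400+1/4<1/3$. It reads at most $(2s)^r$ tables and tries at most $k^{2s}$ assignments.
\end{proof}

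\end{document}
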